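# Minimax theory for second difference estimators, with an application to long memory and structural breaks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breaks in the mean of a time series can imitate long memory. We determine how well the two can be separated when the number of breaks grows with the sample size and nothing is known about their heights or locations. With $n$ observations, at most $J$ breaks, and a spectral density of local smoothness $\beta\le 2$, the minimax rate for the memory parameter is
$$n^{-\beta/(2\beta+1)}+\Big(\frac{J}{n\log(e+Jn^{-\beta/(2\beta+1)})}\Big)^{\beta/(\beta+1)},$$
for all $J$ up to $n$ divided by a power of $\log n$. The rate is attained for non-Gaussian linear processes, without knowledge of $J$, by a two-scale estimator built on rolling second differences of the partial sums. The same rate is minimax for the long-run variance. For Gaussian series we also find the separation rate for testing short memory with breaks against long memory without breaks.

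## 1. Introduction

Slowly decaying sample autocorrelations have two competing explanations. The series may have long memory, or its mean may shift from time to time. The problem of telling these apart goes back at least to Künsch (1986). It became prominent in econometrics through Diebold and Inoue (2001), Granger and Hyung (2004), and Mikosch and Stărică (2004), who showed that occasional breaks reproduce the usual symptoms of long memory. This paper asks how much of the confusion is unavoidable.

To be concrete, suppose that we observe
$$X_t=\mu_t+Z_t,\qquad t=0,\dots,n, \tag{1.1}$$
where $\mu$ is a step function with at most $J$ breaks, and the spectral density of $Z$ is proportional to $|\lambda|^{-2d}(1+O(|\lambda|^\beta))$. When $J=0$, the minimax rate for the memory parameter $d$ is $n^{-\beta/(2\beta+1)}$ (Giraitis, Robinson and Samarov, 1997).

Several methods allow for breaks. The estimators of Iacone (2010), McCloskey and Perron (2013), and Hou and Perron (2014) use a bound on the periodogram of the mean, the leading case being a bounded expected number of breaks. Berkes, Horváth, Kokoszka and Shao (2006) test a bounded number of breaks against long memory, and Qu (2011) tests in the opposite direction. For the long-run variance of a short memory series, Chan (2022) attains the break-free rate with a diverging number of breaks, under joint restrictions on their number and size. Related estimators are due to Wu and Zhao (2007), Dette, Eckle and Vetter (2020), and McGonigle and Cho (2023). To our knowledge, the minimax rate as a function of $J$ has not been found for either parameter.

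Our results hold uniformly over all heights and locations of the breaks.

1. The memory parameter can be estimated consistently whenever $J=o(n)$.
2. The minimax rate is the one displayed in the abstract, both for $d$ and for the long-run variance. In particular, the break-free rate is attainable if and only if $J=O(n^{\beta/(2\beta+1)})$.
3. For Gaussian series and $J=o(n^{4\beta/(4\beta+1)})$, the smallest break-free memory parameter that can be distinguished from short memory with $J$ breaks is of order $n^{-\beta/(2\beta+1)}+(J^2/n^3)^{\beta/(4\beta+3)}$.

The starting point is the construction of Stoltenberg, Mykland and Zhang (2022), which builds on Mykland and Zhang (2017). They separate a moving parameter from estimation noise by taking rolling second differences of an integrated process and comparing two window lengths. They analyse the overlapping windows by splitting them into residue classes of disjoint windows. Here the rolling differences and the two scales give the estimator, and the residue classes give the lower bound.

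Other ingredients have their own history. Comparing variances across scales to estimate a scaling exponent is standard. See Abry and Veitch (1998), the robust version of Kouamo, Lévy-Leduc and Moulines (2013), and the pre-averaged second differences of Chong et al. (2024). Estimating a variance under sparse contamination from the empirical characteristic function, with a logarithmic gain, appears in Cai and Jin (2010), Jacod and Reiß (2014), and Comminges et al. (2021). Jacod and Todorov (2014) remove bias by combining frequencies. Our window selection follows Lepski (1990). The lower bound uses the error duration representation of Parke (1999), and moment matching as in Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011).

Section 2 introduces the model and the estimator, and proves consistency. Section 3 contains the minimax theory. Section 4 treats the long-run variance and the testing problem. The longer proofs are in the appendices.

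## 2. The model and the estimator

### 2.1. Setup and heuristics

A *break* is an index $1\le t\le n$ with $\mu_t\ne\mu_{t-1}$. Put $s(\lambda)=2|\sin(\lambda/2)|$. Fix $\beta\in(0,2]$, $R>0$, $M\ge105$ and $d_-\in(-1/2,0]$.

**Condition 1.** The noise satisfies $Z_t-Z_{t-1}=\sum_{j\in\mathbb Z}a_j\eta_{t-j}$, where $(a_j)$ is real and square summable, and the $\eta_j$ are i.i.d. with mean zero, variance one and $\mathrm E\,\eta_0^8\le M$. For some $G>0$ and $d\in[d_-,1]$, the function $f(\lambda)=|\sum_j a_je^{ij\lambda}|^2/s(\lambda)^2$ satisfies
$$\Big|\frac{f(\lambda)}{G\,s(\lambda)^{-2d}}-1\Big|\le R\,s(\lambda)^\beta\quad\text{for a.e. }\lambda\in[-\pi,\pi]. \tag{2.1}$$

For a stationary linear process $Z$, the spectral density is $f/(2\pi)$, and we call $f$ the spectrum. The condition covers Gaussian innovations and the unit root case $d=1$.

Let $\mathcal P(J)$ be the set of models (1.1) in which Condition 1 holds and $\mu$ is deterministic with at most $J$ breaks. Random means independent of $Z$ are covered by conditioning. Unless otherwise stated, constants, including those in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $(\beta,R,M,d_-)$.

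For a window length $K$, let $S_t=\sum_{0\le j<t}X_j$ and $\bar S_t=K^{-1}\sum_{j=0}^{K-1}S_{t+j}$. The rolling second differences are
$$D_t(X)=\bar S_{t+2K}-2\bar S_{t+K}+\bar S_t=\sum_{k=0}^{3K-3}w_k\,(X_{t+k+1}-X_{t+k}),\qquad 0\le t<N, \tag{2.2}$$
where $N=n-3K+3$ and $\sum_kw_kz^k=K^{-1}(1+z+\dots+z^{K-1})^3$. Lemma A.1 shows that
$$v_K:=\operatorname{Var}D_t(Z)=G\,V(d)\,K^{1+2d}\{1+O(K^{-\beta})\},\qquad V(d)=\frac1{2\pi}\int_{\mathbb R}\frac{s(z)^6}{|z|^{4+2d}}\,dz. \tag{2.3}$$
The ratio of $v_K$ at two scales therefore determines $d$ up to $O(K^{-\beta})$.

One large break can ruin the average of the $D_t(X)^2$. It affects at most $3K$ of the differences, however, so we replace the square by a bounded function:
$$\widehat\varphi_K(u)=\frac1N\sum_{t=0}^{N-1}e^{iuD_t(X)}.$$
Write $\varphi_K(u)=\mathrm E\,e^{iuD_0(Z)}$ and $\psi_K(u)=N^{-1}\sum_te^{iuD_t(\mu)}$. Since $D_t(Z)$ is stationary and $D_t(\mu)\ne0$ for at most $3JK$ indices,
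$$\mathrm E\,\widehat\varphi_K(u)=\varphi_K(u)\psi_K(u),\qquad 1-6JK/N\le|\psi_K(u)|\le1. \tag{2.4}$$

The following heuristic explains the rate. We have $-2\log|\varphi_K(u)|\approx u^2v_K$. If $u^2v_K$ is of order $L$, then (2.4) shows that the breaks cause a relative error of order $JK/(nL)$ in the resulting estimate of $v_K$. The stochastic error grows exponentially in $L$, so $L$ can be of logarithmic size. Balancing $JK/(nL)$ against $K^{-\beta}$ gives the second term of the rate.

### 2.2. Consistency

The frequency is chosen from the data. For a tuning parameter $L\ge1$, set
$$\widehat u_K=\min\{2^j: j\in\mathbb Z,\ |\widehat\varphi_K(2^j)|\le\tfrac12\},\qquad \widetilde u=\widehat u_K\sqrt L/10.$$
With $\Lambda_j=-2\log|\widehat\varphi_K(\sqrt j\,\widetilde u)|$, define
$$\widehat v_{K,L}=\widetilde u^{-2}\big(3\Lambda_1-\tfrac32\Lambda_2+\tfrac13\Lambda_3\big). \tag{2.5}$$
If this does not define a finite positive number, put $\widehat v_{K,L}=1$. The weights in (2.5) cancel the fourth and sixth cumulants of the noise.

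**Theorem 2.1** (Error of the second difference estimator). *There are constants $c,C>0$ with the following property. If $1\le L\le cK$, $(J+1)K\le cn$ and $0<\epsilon\le1/(2L)$, then for every $P\in\mathcal P(J)$,*
$$P\bigg(\Big|\frac{\widehat v_{K,L}}{G\,V(d)K^{1+2d}}-1\Big|>C\Big\{K^{-\beta}+\frac{L^3}{K^3}+\frac{JK}{nL}+\epsilon\Big\}\bigg)\le C\,\frac{e^LK}{nL\epsilon^2}.$$

*Proof.* See Appendix B. ∎

**Corollary 2.2** (Consistency). *Suppose that $J=o(n)$. Choose even integers $K\to\infty$ with $(J+1)K/n\to0$. Then $\frac12\log_2(\widehat v_{K,1}/\widehat v_{K/2,1})-\frac12\to d$ in probability, uniformly over $\mathcal P(J)$.*

*Proof.* Apply Theorem 2.1 at both scales, with $L=1$ and $\epsilon=(K/n)^{1/4}$. The factor $G\,V(d)$ cancels in the ratio. ∎

A vanishing fraction of breaks therefore cannot imitate a fixed amount of long memory, although it may do so in second moments.

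## 3. Minimax theory

Write $K_0=n^{1/(2\beta+1)}$ and $J_0=K_0^\beta$, and set
$$r_n(J)=\frac1{J_0}+\Big(\frac{J}{n\log(e+J/J_0)}\Big)^{\beta/(\beta+1)}.$$
We determine the minimax rate in the range
$$0\le J\le n/(\log n)^{11+1/\beta}. \tag{3.1}$$

### 3.1. Convergence rate for an unknown number of breaks

Let $K_{\min}=(\log n)^{3+1/\beta}$, and let $\mathcal K$ consist of the powers of two in $[2K_{\min},K_0]$. Put
$$L_K=1+\log(K_0/K),\qquad \widehat v_K=\widehat v_{K,L_K},\qquad \widehat d_K=\tfrac12\log_2(\widehat v_K/\widehat v_{K/2})-\tfrac12.$$
For a constant $\gamma>0$, let $\widehat K$ be the smallest $K\in\mathcal K$ such that
$$2K\notin\mathcal K\qquad\text{or}\qquad|\widehat d_{2K}-\widehat d_K|>\gamma K^{-\beta}. \tag{3.2}$$
The estimator is $\widehat d=\widehat d_{\widehat K}$. It does not use $J$, and it does not try to locate the breaks.

**Theorem 3.1** (Rate of convergence). *There is a constant $\gamma_0$ such that the following holds for every $\gamma\ge\gamma_0$. For each $\varepsilon>0$ there is $C=C(\varepsilon,\gamma)$ such that, for all large $n$ and all $J$ satisfying (3.1),*
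$$\sup_{P\in\mathcal P(J)}P\big(|\widehat d-d|>C\,r_n(J)\big)\le\varepsilon.$$

*Proof.* See Appendix C. ∎

### 3.2. Optimality of the rate

**Theorem 3.2** (Minimax lower bound). *For each $\varepsilon>0$ there is $c=c(\varepsilon)>0$ such that, for all large $n$ and all $J$ satisfying (3.1),*
$$\inf_{\widetilde d}\ \sup_{P\in\mathcal P(J)}P\big(|\widetilde d-d|\ge c\,r_n(J)\big)\ge\tfrac12-\varepsilon.$$
*The infimum is over all estimators. The supremum may be restricted to stationary Gaussian noise.*

*Proof.* See Appendix D. ∎

**Corollary 3.3** (The critical number of breaks). *The rate $n^{-\beta/(2\beta+1)}$ is attainable uniformly over $\mathcal P(J)$ if and only if $J=O(n^{\beta/(2\beta+1)})$.*

*Proof.* With $x=J/J_0$ we have $J_0r_n(J)=1+\{x/\log(e+x)\}^{\beta/(\beta+1)}$, which is bounded exactly when $x$ is. Theorems 3.1 and 3.2 give the claim in the range (3.1). Larger values of $J$ are excluded because $\mathcal P(J)$ increases with $J$. ∎

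For example, fractionally integrated ARMA processes have $\beta=2$. Up to order $n^{2/5}$ arbitrary breaks then leave the rate $n^{-2/5}$ intact. With $\sqrt n$ breaks, the minimax rate is $n^{-1/3}(\log n)^{-2/3}$.

## 4. Long-run variance and spurious long memory

### 4.1. The long-run variance

Let $\mathcal P_0(J)$ be the part of $\mathcal P(J)$ where $d=0$. Then $G$ is the long-run variance, which is needed to calibrate change-point tests and confidence sets.

Since $\int_{\mathbb R}z^{-4}\sin^6z\,dz=\pi/4$, we have $V(0)=1$. Put $\widehat G_K=\widehat v_K/K$. Select the window by (3.2), with $\log\widehat G_K$ in place of $\widehat d_K$, and call the resulting estimator $\widehat G$.

**Theorem 4.1** (Minimax rate for the long-run variance). *Theorems 3.1 and 3.2 hold with $\mathcal P(J)$, $d$ and $\widehat d$ replaced by $\mathcal P_0(J)$, $\log G$ and $\log\widehat G$.*

*Proof.* See Appendices C and D. ∎

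### 4.2. Testing breaks against long memory

In the classical form of the question, only one of the two mechanisms is present. Assume that the innovations are Gaussian, and consider
$$H_0:\ d=0\text{ and }\mu\text{ has at most }J\text{ breaks},\qquad H_1(\rho):\ d\ge\rho\text{ and }\mu\text{ is constant}.$$
The *risk* of a test is the sum of its largest error probabilities under the two hypotheses. Set
$$\rho_n(J)=n^{-\beta/(2\beta+1)}+(J^2/n^3)^{\beta/(4\beta+3)}.$$

**Theorem 4.2** (Separation rate). *For each $\varepsilon>0$ there are $c,C>0$ such that the following holds.*

(i) *For all large $n$ and all $J\le n$, every test of $H_0$ against $H_1(c\rho_n(J))$ has risk at least $1-\varepsilon$. This remains true if $Z$ is known to be standard white noise under $H_0$.*

(ii) *If $J=o(n^{4\beta/(4\beta+1)})$, then for all large $n$ some test of $H_0$ against $H_1(C\rho_n(J))$ has risk at most $\varepsilon$.*

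*Proof.* See Appendix D for (i) and Appendix E for (ii). ∎

For $\beta=2$ and $J=\sqrt n$, the separation rate is $n^{-4/11}$, which is polynomially smaller than the estimation rate. The reason is that breaks make the empirical distribution of the second differences non-Gaussian, and this is itself evidence against $H_1$.

The estimator of Section 3 uses $\beta$. Without breaks, ignorance of $\beta$ costs only a logarithmic factor (Giraitis, Robinson and Samarov, 2000). With an unknown number of breaks it costs a power of $n$.

**Corollary 4.3** (No joint adaptation). *Let $\beta<\beta'\le2$ and $J=\lfloor n^{\beta'/(2\beta'+1)}\rfloor$. There is $a>0$ such that, for large $n$, every estimator of $d$ has an error of at least $n^{a-\beta/(2\beta+1)}$, with probability at least $1/3$, in one of the following models: a Gaussian model in $\mathcal P(0)$, or white noise with at most $J$ breaks.*

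*Proof.* Here $\rho_n(J)$ exceeds $n^{-\beta/(2\beta+1)}$ by a power of $n$. Apply Theorem 4.2(i), with $\varepsilon=1/3$, to the test that rejects when the estimator exceeds $c\rho_n(J)/2$. ∎

White noise satisfies (2.1) with smoothness $\beta'$, so in either case the error exceeds the relevant minimax rate by a power of $n$.

## 5. Conclusion

Rolling second differences confine each break to a small number of windows. Their empirical characteristic function, compared across two scales, gives minimax estimators of the memory parameter and of the long-run variance under breaks of arbitrary size. The critical number of breaks is $n^{\beta/(2\beta+1)}$.

Some questions remain. We have not found the exact rate beyond the range (3.1), or the separation rate beyond the range of Theorem 4.2(ii). The lower bounds are proved near $d=0$, so they do not exclude faster rates when $d$ is known to be far from zero. Sharp constants are also open.

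## Appendix A. Three lemmas on rolling second differences

By (2.2), $D_t(Z)=\sum_jb_j\eta_{t-j}$, where $\sum_jb_j^2=v_K$ and
$$g_K(\lambda):=\Big|\sum_jb_je^{ij\lambda}\Big|^2=K^{-2}s(K\lambda)^6s(\lambda)^{-4}f(\lambda).$$
In this appendix $K$ exceeds a sufficiently large constant. For a frequency $u$ we write $x=u^2v_K$.

**Lemma A.1.** *The expansion (2.3) holds. Moreover, $\|g_K\|_\infty\lesssim Kv_K$ and $\max_jb_j^2\lesssim v_K/K$.*

*Proof.* On $[-\pi,\pi]$ we have $s(\lambda)\asymp|\lambda|$ and $s(\lambda)=|\lambda|(1+O(\lambda^2))$. Since $\beta\le2$, condition (2.1) gives
$$g_K(\lambda)=G\,K^{2+2d}\,\frac{s(K\lambda)^6}{|K\lambda|^{4+2d}}\,\{1+O(|\lambda|^\beta)\}.$$
Now $v_K=(2\pi)^{-1}\int_{-\pi}^\pi g_K$. Substitute $z=K\lambda$. The integrals over $\mathbb R$ of $s(z)^6|z|^{-4-2d}$ and $s(z)^6|z|^{\beta-4-2d}$ are bounded above and away from zero, uniformly in $d\in[d_-,1]$. The part of the first integral over $|z|>\pi K$ is $O(K^{-2})$. This proves (2.3).

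It follows that $g_K(\lambda)\lesssim Kv_K\min(1,|K\lambda|^{-3})$. This gives the bound on $\|g_K\|_\infty$, and also $|b_j|\le(2\pi)^{-1}\int_{-\pi}^{\pi} g_K^{1/2}\lesssim(v_K/K)^{1/2}$. ∎

**Lemma A.2.** *There is a constant $c_1\in(0,1]$ such that, for $x\le c_1K$,*
$$-2\log|\varphi_K(u)|=x+\theta_2x^2+\theta_3x^3+O(x^4/K^3), \tag{A.1}$$
*where $\theta_2,\theta_3$ do not depend on $u$. In the same range, $3x/4\le-2\log|\varphi_K(u)|\le2x$.*

*Proof.* The function $|\mathrm E\,e^{iz\eta_0}|^2$ is the characteristic function of the symmetric variable $\eta_0-\eta_1$, whose eighth moment is bounded. For $|z|$ below a constant, Taylor's formula therefore gives
$$-\log|\mathrm E\,e^{iz\eta_0}|^2=z^2+k_2z^4+k_3z^6+O(z^8),$$
with bounded $k_2,k_3$. Put $z=ub_j$ and sum over $j$. This is permitted for small $c_1$, since $(ub_j)^2\lesssim x/K$ by Lemma A.1. The same bound gives $\sum_j(ub_j)^{2k}\lesssim x^k/K^{k-1}$ for $k=2,3,4$.

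We obtain (A.1) with $|\theta_2|\lesssim K^{-1}$ and $|\theta_3|\lesssim K^{-2}$. The last claim follows on decreasing $c_1$. ∎

**Lemma A.3.** *For every mean sequence $\mu$ and all $x\le K$,*
$$\mathrm E\,|\widehat\varphi_K(u)-\mathrm E\,\widehat\varphi_K(u)|^2\lesssim xK/N.$$

*Proof.* Let $F_j(z)$ be the value of $\widehat\varphi_K(u)$ when $\eta_j$ is replaced by $z$. Then
$$|F_j''|\le q_j:=\frac{u^2}N\sum_{t=0}^{N-1}b_{t-j}^2.$$
Decompose $\widehat\varphi_K(u)$ into martingale differences along $(\eta_j)$. Since $F_j(0)$ does not depend on $\eta_j$, the variance is at most $\sum_j\mathrm E|F_j(\eta_j)-F_j(0)|^2$. This is the Efron–Stein inequality.

Taylor's formula and the independence of $\eta_j$ and $F_j'(0)$ give
$$\mathrm E|F_j(\eta_j)-F_j(0)|^2\lesssim\mathrm E|F_j'(0)|^2+q_j^2\lesssim\mathrm E|F_j'(\eta_j)|^2+q_j^2.$$
By Parseval's identity and Lemma A.1,
$$\sum_j|F_j'(\eta_j)|^2=\frac{u^2}{N^2}\sum_j\Big|\sum_te^{iuD_t(X)}b_{t-j}\Big|^2\le\frac{u^2}N\|g_K\|_\infty\lesssim\frac{xK}N.$$
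Finally, $q_j\le x/N$ and $\sum_jq_j=x$, so $\sum_jq_j^2\le x^2/N\le xK/N$. ∎

## Appendix B. Proof of Theorem 2.1

Take $c$ so small that $N\ge n/2$, that $6JK/N\le1/8$, and that Appendix A applies for all $x\le\max(64,L)$.

We first show that
$$P\big(\widehat u_K\text{ exists and }\widehat u_K^2v_K\in(\tfrac14,16]\big)\ge1-O(K/n). \tag{B.1}$$
If $x\le1/4$, then $|\varphi_K(u)|\ge1-x/2\ge7/8$, so $|\mathrm E\,\widehat\varphi_K(u)|>3/4$ by (2.4). Exactly one power of two $u$ has $x\in(4,16]$. For this $u$, Lemma A.2 gives $|\mathrm E\,\widehat\varphi_K(u)|\le e^{-3/2}<1/4$.

The event in (B.1) therefore holds unless $|\widehat\varphi_K(u)-\mathrm E\,\widehat\varphi_K(u)|\ge1/4$ for some power of two $u$ with $x\le16$. These values of $x$ form a geometric sequence. Chebyshev's inequality and Lemma A.3 now give (B.1).

On the event in (B.1), $\widetilde u$ takes one of three deterministic values, and $\widetilde x=\widetilde u^2v_K$ lies in $(L/400,\,0.16L]$. The frequencies $\sqrt j\,\widetilde u$, $j=1,2,3$, thus belong to a deterministic set of at most nine points, all with $x\le L/2$. At these points $|\mathrm E\,\widehat\varphi_K|\ge\frac78e^{-L/2}$, by Lemma A.2 and (2.4). By Lemma A.3, the inequality
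$$|\widehat\varphi_K-\mathrm E\,\widehat\varphi_K|\le L\epsilon\,|\mathrm E\,\widehat\varphi_K|$$
holds at all of them, except with probability $O(e^LK/(nL\epsilon^2))$. This bound also dominates the exceptional probability in (B.1).

Outside the two exceptional events, (2.4), (A.1) and $L\epsilon\le1/2$ give
$$\Lambda_j=j\widetilde x+\theta_2j^2\widetilde x^2+\theta_3j^3\widetilde x^3+O\Big(\frac{L^4}{K^3}+\frac{JK}n+L\epsilon\Big).$$
The number $3-\frac32\,2^k+\frac13\,3^k$ equals $1$ for $k=1$, and $0$ for $k=2,3$. Since $\widetilde x\asymp L$,
$$\frac{\widehat v_{K,L}}{v_K}=1+O\Big(\frac{L^3}{K^3}+\frac{JK}{nL}+\epsilon\Big).$$
Combining this with (2.3) proves the theorem. ∎

## Appendix C. Proof of Theorem 3.1

Define $y_*\ge1$ and $K_*$ by
$$y_*^{\beta+1}(1+\log y_*)=\max(1,J/J_0),\qquad K_*=K_0/y_*. \tag{C.1}$$
Then $y_*^{\beta+1}\asymp1+(J/J_0)/\log(e+J/J_0)$. Using $n=J_0K_0^{\beta+1}$, we get
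$$K_*^{-\beta}\asymp r_n(J),\qquad K_*\ge\min\{K_0,(n/J)^{1/(\beta+1)}\}. \tag{C.2}$$
Since $(\beta+1)(3+1/\beta)\le10+1/\beta$, we have $K_*/K_{\min}\to\infty$, uniformly in the range (3.1).

Let $K_{\min}\le K\le K_*$ and $y=K_0/K\ge y_*$. Then
$$\frac{JK}{nL_K}=K^{-\beta}\,\frac{J/J_0}{y^{\beta+1}(1+\log y)}\le K^{-\beta}.$$
Since $L_K\lesssim\log n$, we also have $L_K^3/K^3\lesssim K^{-2}\le K^{-\beta}$, and $L_KK^{-\beta}\to0$ uniformly.

For fixed $z\ge1$ and large $n$, Theorem 2.1 therefore applies with $L=L_K$ and $\epsilon=zK^{-\beta}$. Its probability bound is $O(z^{-2}y^{-2\beta})$, because $e^{L_K}=ey$ and $K^{2\beta+1}/n=y^{-2\beta-1}$. Take logarithms at the scales $K$ and $K/2$. We obtain a constant $C_1$ such that, for all $K\in\mathcal K$ with $K\le K_*$,
$$P\big(|\widehat d_K-d|>C_1zK^{-\beta}\big)\lesssim z^{-2}(K/K_0)^{2\beta}. \tag{C.3}$$

Set $\gamma_0=2C_1$. Let $\bar K$ be the largest element of $\mathcal K$ not exceeding $K_*$, so that $\bar K>K_*/2$. Let $E$ be the event that $|\widehat d_K-d|\le C_1zK^{-\beta}$ for all $K\in\mathcal K$ with $K\le\bar K$. Summing (C.3) gives $P(E^c)\lesssim z^{-2}$.

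Fix an integer $k\ge1$. If $\widehat K<2^{-k}\bar K$, then (3.2) forces $|\widehat d_K-d|>C_1K^{-\beta}$ for $K=\widehat K$ or $K=2\widehat K$. Summing (C.3) with $z=1$ over $K\le2^{-k}\bar K$ gives
$$P(\widehat K<2^{-k}\bar K)\lesssim2^{-2\beta k}.$$

Suppose now that $E$ holds and $\widehat K\ge2^{-k}\bar K$. If $\widehat K\le\bar K$, then $|\widehat d-d|\le C_1z2^{k\beta}\bar K^{-\beta}$. If $\widehat K>\bar K$, then (3.2) and a telescoping sum give
$$|\widehat d-d|\le C_1z\bar K^{-\beta}+\gamma\sum_{j\ge0}(2^j\bar K)^{-\beta}.$$
In both cases the error is at most $C(z,k,\gamma)\,r_n(J)$, by (C.2). Choosing $z$ and $k$ large proves the theorem.

When $d=0$, Theorem 2.1 also gives (C.3) with $\log\widehat G_K-\log G$ in place of $\widehat d_K-d$. The argument above then proves the upper bound in Theorem 4.1. ∎

## Appendix D. Proofs of the lower bounds

We write the additional memory as a sum of rectangular pulses with Gaussian heights, and imitate these heights by variables that are rarely nonzero. Let $\mathcal N_v$ be the centred normal law with variance $v$, so that $\mathcal N_0$ is the point mass at zero. Let $\xi$ be standard normal.

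### D.1. A single pulse

Call two probability laws $(\pi_0,\pi_1)$ an *$(A,B)$-pair at level $\tau$* if
$$\pi_0(\mathbb R\setminus\{0\})\vee\pi_1(\mathbb R\setminus\{0\})\le A\tau,\qquad\chi^2(\pi_0*\mathcal N_1,\ \pi_1*\mathcal N_{1+\tau})\le B^2\tau^2,$$
where $\chi^2(P,Q)=\int(dP/dQ-1)^2\,dQ$.

**Lemma D.1.** *There is a numerical constant $C$ such that pairs exist in the following cases.*

(a) *$(A,B)=(0,C)$, if $\tau\le1/16$.*

(b) *$(A,B)=(h^{-2},Ch^2)$ with $\pi_1=\mathcal N_0$, if $0<h\le1$ and $\tau\le h^2/16$.*

(c) *$(A,B)=(Cm,Ce^{-m/2})$, if $m\ge1$ is an integer and $\tau\le1/(16m)$.*

*Proof.* Define Hermite polynomials by $\sum_kH_k(z)w^k/k!=\exp\{wz-(1+\tau)w^2/2\}$. They form an orthogonal basis of $L^2(\mathcal N_{1+\tau})$, with squared norms $k!(1+\tau)^k$.

Let $\zeta_0\sim\pi_0$ and $\zeta_1\sim\pi_1$ be independent of $\xi$. By the generating function, $H_k$ has mean $\mathrm E(\zeta_0+i\sqrt\tau\xi)^k$ under $\pi_0*\mathcal N_1$, and mean $\mathrm E\,\zeta_1^k$ under $\pi_1*\mathcal N_{1+\tau}$. In each case below, these two laws are normal mixtures with bounded means and variances $1$ or $1+\tau$. Their densities with respect to $\mathcal N_{1+\tau}$ are therefore square integrable. Since $\pi_1*\mathcal N_{1+\tau}\ge\pi_1(\{0\})\mathcal N_{1+\tau}$, Parseval's identity gives
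$$\chi^2\le\frac1{\pi_1(\{0\})}\sum_{k\ge1}\frac{\{\mathrm E(\zeta_0+i\sqrt\tau\xi)^k-\mathrm E\,\zeta_1^k\}^2}{k!}. \tag{D.1}$$
We use repeatedly that $(\mathrm E\,\xi^k)^2\le k!$.

(a) Take $\pi_0=\pi_1=\mathcal N_0$. Then $\chi^2\le\sum_{k\ge2}\tau^k\lesssim\tau^2$.

(b) Let $\zeta_0=\pm h$ with probability $\tau/(2h^2)$ each, and $\zeta_0=0$ otherwise. The terms of (D.1) with $k$ odd or $k=2$ vanish. For even $k\ge4$,
$$|\mathrm E(\zeta_0+i\sqrt\tau\xi)^k|\le2^k\big(\tau h^2+\tau^{k/2}\sqrt{k!}\big).$$
Hence $\chi^2\lesssim\tau^2h^4+\tau^4\lesssim\tau^2h^4$.

(c) Let $Q$ be a real polynomial of degree at most $m$, bounded by one on $I=[-\sqrt m/4,\sqrt m/4]$. Bernstein's growth inequality states that a polynomial of degree at most $m$ that is bounded by one on $[-1,1]$ is bounded at $z\in\mathbb C$ by $\max_\pm|z\pm\sqrt{z^2-1}|^m$. This is at most $e^{m|z|}$. Thus $|Q(z)|\le e^w$, where $w=4\sqrt m\,|z|$.

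The polynomial $\frac12\{Q(z)+Q(-z)\}-Q(0)$ is bounded by $2e^w$ and has a double zero at the origin. By the maximum principle on the disc $w\le1$, it is bounded everywhere by $2e\,w^2e^w$. Since $16m\tau\le1$, it follows that
$$|Q(0)-\mathrm E\,Q(i\sqrt\tau\xi)|\le32e\,m\tau\,\mathrm E\,\xi^2e^{|\xi|}.$$
By the Hahn–Banach and Riesz theorems, there is a signed measure $\sigma$ on $I$ with total variation $\|\sigma\|\lesssim m\tau$ and
$$\int Q\,d\sigma=Q(0)-\mathrm E\,Q(i\sqrt\tau\xi)\qquad\text{whenever }\deg Q\le m.$$
Taking $Q=1$ shows that the positive and negative parts $\sigma^\pm$ have the same mass $p\lesssim m\tau$. Set
$$\pi_0=\frac{\mathcal N_0+\sigma^+*\mathcal N_\tau}{1+p},\qquad\pi_1=\frac{\mathcal N_0+\sigma^-}{1+p}.$$
For $k\ge1$, the difference in (D.1) equals $(1+p)^{-1}\{\mathrm E(i\sqrt\tau\xi)^k+\int z^k\,d\sigma\}$, which vanishes when $k\le m$. For $k>m$ we have $(m/16)^k/k!\le(e/16)^k\le4^{-k}$. Therefore
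$$\chi^2\le2\sum_{k>m}\big(\tau^k+\|\sigma\|^24^{-k}\big)\lesssim\tau^2m^24^{-m}\lesssim\tau^2e^{-m}.\qquad∎$$

### D.2. The alternatives

For a real number $K\ge1$ and $0<\delta\le\min(1/8,\ \beta/2,\ R\beta K^{-\beta}/2)$, put
$$f_1=\{1+(Ks)^{-2}\}^\delta,\qquad f_2=1+\frac{\delta}{1+K^2s^2},$$
where $s=s(\lambda)$.

**Lemma D.2.** *The spectra $f_1$ and $f_2$ satisfy (2.1), with $(d,G)=(\delta,K^{-2\delta})$ and $(d,G)=(0,1+\delta)$ respectively. Each of $f_1-1$ and $f_2-1$ is the spectrum of a covariance function of the form $k\mapsto\sum_{\ell\ge1}\nu_\ell(\ell-|k|)_+$, where*
$$0\le\nu_\ell\lesssim\delta K^{-3}(1+\ell/K)^{2\delta-3}. \tag{D.2}$$

*Proof.* The first claim follows from the inequalities
$$(1+z^2)^\delta\le(1+z^\beta)^{2\delta/\beta}\le1+(2\delta/\beta)z^\beta,\qquad z^2/(1+z^2)\le z^\beta,$$
applied at $z=Ks$.

For $0<t\le1$, write $t=2\cosh\alpha-2$ with $\alpha>0$. Then $\alpha^2\le t\le2\alpha^2$ and $dt=2\sinh\alpha\,d\alpha$. Summing geometric series gives
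$$\frac1{s^2+t}=\sum_{k\in\mathbb Z}\frac{e^{-\alpha|k|}}{2\sinh\alpha}\,e^{ik\lambda},\qquad e^{-\alpha|k|}=t\sum_{\ell\ge1}e^{-\alpha\ell}(\ell-|k|)_+.$$

For $f_2$, take $t=K^{-2}$. Then $\nu_\ell=\delta t^2e^{-\alpha\ell}/(2\sinh\alpha)\lesssim\delta K^{-3}e^{-\ell/(2K)}$, which implies (D.2).

For $f_1$, apply Cauchy's formula to $z\mapsto(1+K^{-2}/z)^\delta$ around the cut $[-K^{-2},0]$. This gives
$$f_1-1=\frac{\sin\pi\delta}\pi\int_0^{K^{-2}}\Big(\frac{K^{-2}-t}t\Big)^\delta\frac{dt}{s^2+t}.$$
The representation follows, with $0\le\nu_\ell\le2\delta\int_0^{1/K}(K\alpha)^{-2\delta}\alpha^2e^{-\alpha\ell}\,d\alpha$. This also implies (D.2). ∎

Put $\tau_\ell=\ell\nu_\ell$. Since $\delta\le1/8$, (D.2) yields
$$\sum_\ell\tau_\ell\lesssim\frac\delta K,\qquad\sum_\ell\sqrt\ell\,\tau_\ell\lesssim\frac\delta{\sqrt K},\qquad n\sum_{\ell>n}\tau_\ell\lesssim\delta n^{2\delta}. \tag{D.3}$$

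Let $e_{\ell,j}$ be $\ell^{-1/2}$ times the indicator of $\{j,\dots,j+\ell-1\}$. Let $W_t$ and $\xi_{\ell,j}$ be independent standard normal variables, and set
$$Y=\sum_{\ell\ge1}\sum_{j\in\mathbb Z}\sqrt{\tau_\ell}\,\xi_{\ell,j}\,e_{\ell,j}.$$
Then $W+Y$ is stationary Gaussian with spectrum $f_1$ or $f_2$, according to the choice of weights. A Gaussian process with a spectral density is, in law, a two-sided moving average of independent standard normal variables. Hence $W+Y$ satisfies Condition 1. So does $W$, with $(d,G)=(0,1)$.

### D.3. Overlapping pulses

**Lemma D.3.** *Suppose that $(A,B)$-pairs exist at all the levels $\tau_1,\dots,\tau_n$. Then there are random means $\mu^0,\mu^1$, independent of $(W,Y)$, whose expected numbers of breaks are $O(An\delta/K)$, and such that the laws on $\{0,\dots,n\}$ satisfy*
$$d_{\rm TV}(\mu^0+W,\ \mu^1+W+Y)\lesssim B\delta\sqrt{n/K}+\delta^{1/2}n^\delta.$$
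*If $\pi_1=\mathcal N_0$ in every pair, then $\mu^1=0$.*

*Proof.* For each $\ell\le n$, let $I_\ell$ be the set of $j$ for which the support of $e_{\ell,j}$ meets $\{0,\dots,n\}$. It has $n+\ell\le2n$ elements. Take independent variables $\zeta^0_{\ell,j}\sim\pi_0$ and $\zeta^1_{\ell,j}\sim\pi_1$, using the pair at level $\tau_\ell$, and set
$$\mu^0=\sum_{\ell\le n}\sum_{j\in I_\ell}\zeta^0_{\ell,j}e_{\ell,j},\qquad\mu^1=\sum_{\ell\le n}\sum_{j\in I_\ell}\zeta^1_{\ell,j}e_{\ell,j}.$$
A nonzero pulse creates at most two breaks. The expected number of breaks is therefore at most $4nA\sum_\ell\tau_\ell\lesssim An\delta/K$.

Let $Y'$ be the part of $Y$ with $\ell>n$, restricted to $\{0,\dots,n\}$. Shifting a standard normal vector changes its law, in total variation, by at most the length of the shift. Deleting $Y'$ thus costs at most $(\mathrm E\|Y'\|^2)^{1/2}\lesssim\delta^{1/2}n^\delta$, by (D.3).

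It remains to change the coefficient of each $e_{\ell,j}$ from $\zeta^0_{\ell,j}$ to $\zeta^1_{\ell,j}+\sqrt{\tau_\ell}\,\xi_{\ell,j}$. We do this for one length $\ell$ and one residue class of $j$ modulo $\ell$ at a time.

A class contains $k\le3n/\ell$ pulses. Their supports are disjoint, so they are orthonormal in $\ell^2(\mathbb Z)$. The coordinates of $W$ along them are independent standard normal variables, independent of the rest of $W$. The observed vectors before and after the change can therefore be obtained by applying one and the same Markov kernel to $(\pi_0*\mathcal N_1)^{\otimes k}$ and to $(\pi_1*\mathcal N_{1+\tau_\ell})^{\otimes k}$. The kernel adds the rest of $W$ and all the other pulses, and then restricts to $\{0,\dots,n\}$.

The Kullback–Leibler divergence is additive over products and is bounded by $\chi^2$. By Pinsker's inequality, one change costs at most $B\tau_\ell\sqrt{3n/\ell}$ in total variation. There are $\ell$ classes for each length $\ell$. By (D.3), the total cost is at most
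$$B\sqrt{3n}\sum_\ell\sqrt\ell\,\tau_\ell\lesssim B\delta\sqrt{n/K}.\qquad∎$$

### D.4. Choice of the parameters

Let $\kappa>0$ be small, and put $K=K_0/y$ and $\delta=\kappa K^{-\beta}$. Then
$$n\delta/K=\kappa J_0y^{\beta+1},\qquad\delta\sqrt{n/K}=\kappa y^{\beta+1/2}.$$
We choose $y\ge1$ and the pairs as follows.

* If $J\le J_0$, take $y=1$ and use Lemma D.1(a).
* If $J>J_0$, for Theorems 3.2 and 4.1, take $y=y_*$ from (C.1) and use Lemma D.1(c) with $m=\lceil5(1+\log y_*)\rceil$. Then $e^{-m/2}\le y^{-\beta-1/2}$ and $mJ_0y^{\beta+1}\lesssim J$. The lemma applies because $m\tau_\ell\lesssim\delta\log n\to0$.
* If $J>J_0$, for Theorem 4.2(i), take $y=(J/J_0)^{2/(4\beta+3)}$, so that $K=(n^3/J^2)^{1/(4\beta+3)}$. Use Lemma D.1(b) with $h^2=y^{-\beta-1/2}$. Then $h^{-2}J_0y^{\beta+1}=J$. The lemma applies for small $\kappa$, because $\tau_\ell/h^2\lesssim\delta/(Kh^2)=\kappa J/n\le\kappa$.

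In every case $K\ge K_{\min}$ for large $n$. Hence $\delta\log n\to0$ and $\delta^{1/2}n^\delta\to0$, uniformly in $J$. The restrictions on $\delta$ in Section D.2 hold for small $\kappa$ and large $n$.

By Lemma D.3, the total variation distance is $O(\kappa)+o(1)$, and the expected numbers of breaks are $O(\kappa J)$. By Markov's inequality, each mean has more than $J$ breaks with probability $O(\kappa)$. Conditioning on the means, we find that every test $\Psi$ satisfies
$$\sup_\mu P\{\Psi(\mu+W)=1\}+\sup_\mu P\{\Psi(\mu+W+Y)=0\}\ge1-O(\kappa)-o(1), \tag{D.4}$$
where the suprema are over means with at most $J$ breaks. Choose $\kappa$ so that the right side is at least $1-\varepsilon$ for large $n$.

For Theorem 3.2, use $f_1$ and $\Psi=I\{\widetilde d\ge\delta/2\}$. The two memory parameters are $0$ and $\delta$, and $\delta\asymp\kappa r_n(J)$ by (C.2).

For Theorem 4.1, use $f_2$. The two values of $\log G$ are $0$ and $\log(1+\delta)\asymp\kappa r_n(J)$, and we threshold the estimator at their midpoint.

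For Theorem 4.2(i), use $f_1$. Here $\mu^1=0$, so the second supremum in (D.4) can be replaced by its value at $\mu=0$. Moreover $\delta\asymp\kappa\rho_n(J)$. ∎

## Appendix E. Proof of Theorem 4.2(ii)

Let $K$ be the largest even integer not exceeding $\min\{K_0,(n^3/J^2)^{1/(4\beta+3)}\}$. Then
$$K^{-\beta}\asymp\rho_n(J),\qquad\sqrt{K/n}\le K^{-\beta},\qquad\frac{JK}n\sqrt{\frac Kn}\le K^{-2\beta}. \tag{E.1}$$
The assumption on $J$ gives $JK/n\to0$.

Fix $z\ge1$ and put $\omega=z\sqrt{K/n}$. For $k\in\{K/2,K\}$, define
$$T_k=\operatorname{Re}\widehat\varphi_k(2\widehat u_k)-\{\operatorname{Re}\widehat\varphi_k(\widehat u_k)\}^4,\qquad\check v_k=-2\widehat u_k^{-2}\log|\widehat\varphi_k(\widehat u_k)|,$$
and let $\check d=\frac12\log_2(\check v_K/\check v_{K/2})-\frac12$.

Let $E$ be the event on which, for both values of $k$, we have $\widehat u_k^2v_k\in(1/4,16]$, and $|\widehat\varphi_k(u)-\mathrm E\,\widehat\varphi_k(u)|\le\omega$ at the four powers of two $u$ with $u^2v_k\in(1/4,64]$. By (B.1) and Lemma A.3, $P(E^c)\lesssim z^{-2}+K/n$.

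Work on $E$, with $n$ large, and fix $k$. Let $N$ and $D_t$ refer to the window length $k$. Write $x=\widehat u_k^2v_k$ and
$$y_t=1-\cos\{\widehat u_kD_t(\mu)\},\qquad p=\frac1N\sum_ty_t,\qquad q=\frac1N\sum_ty_t^2.$$
At most $3JK$ of the $y_t$ are nonzero. The Cauchy–Schwarz inequality therefore gives
$$p^2\le(3JK/N)\,q\le q/6. \tag{E.2}$$

The noise is Gaussian, so $\varphi_k(\widehat u_k)=e^{-x/2}$ and $\varphi_k(2\widehat u_k)=e^{-2x}$. Also $\operatorname{Re}\psi_k(\widehat u_k)=1-p$ and $\operatorname{Re}\psi_k(2\widehat u_k)=1-4p+2q$. It follows that
$$\big|T_k-e^{-2x}\{1-4p+2q-(1-p)^4\}\big|\le5\omega,\qquad|\check v_k/v_k-1|\lesssim p+\omega. \tag{E.3}$$
The second bound uses $1-p\le|\psi_k(\widehat u_k)|\le1$ and $p\le6JK/N\to0$.

Since $(1-p)^4\le1-4p+6p^2$, (E.2) shows that the expression in braces is at least $q$. Thus $T_k\le5\omega$ implies $q\lesssim\omega$, and then $p\lesssim\sqrt z\,K^{-\beta}$ by (E.1) and (E.2). By (E.3) and (2.3), there is a constant $C_2$ such that, on $E$ and under either hypothesis,
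$$\max(T_K,T_{K/2})\le5\omega\quad\text{implies}\quad|\check d-d|\le C_2zK^{-\beta}. \tag{E.4}$$

Reject $H_0$ when all these statistics are defined, $\max(T_K,T_{K/2})\le5\omega$, and $\check d>C_2zK^{-\beta}$.

Under $H_0$, (E.4) excludes rejection on $E$. Under $H_1(\rho)$ we have $p=q=0$, so $\max(T_K,T_{K/2})\le5\omega$ on $E$, by (E.3). The test then rejects on $E$ whenever $\rho>2C_2zK^{-\beta}$. Its risk is therefore $O(z^{-2}+K/n)$, and choosing $z$ large completes the proof. ∎
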